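# Hypercontractivity is a submodular constraint: a short proof of the Kothari–Steurer theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kothari and Steurer showed that the mean and covariance of a certifiably subgaussian distribution can be estimated in polynomial time from an adversarially corrupted sample, with optimal affine-invariant error. Earlier proofs handle a nonconvex moment constraint by using pseudo-distributions or an iterative filter. We observe that, as a condition on subsets of the sample, this constraint is submodular. Its Lovász extension gives an explicit semidefinite program for the sample weights, whose analysis takes a few lines. The same weights also estimate the higher moments.

## 1. Introduction

Let $k=2p$ be even, and let $D$ be a distribution on $\mathbb R^d$ with mean $\mu$ and covariance $\Sigma$. Following [KS], call $D$ *$k$-certifiably $C$-subgaussian* if, for each $1\le j\le p$, the polynomial
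$$(Cj\,v^\top\Sigma v)^j-\mathbb E\langle x-\mu,v\rangle^{2j}$$
agrees on the unit sphere with a sum of squares of polynomials of degree at most $p$. An *$\varepsilon$-corrupted sample* $y_1,\dots,y_n$ is obtained from independent draws $x_1,\dots,x_n\sim D$ by changing at most $\varepsilon n$ of them arbitrarily.

**Theorem 1** ([KS, Theorem 1.2]). *Let $C>0$, let $k$ be even, and let $0<\varepsilon\le0.49$ and $0<\beta<1$. There is an algorithm, running in polynomial time for each $k$, with the following guarantee. Given $C$, $k$, $\varepsilon$ and an $\varepsilon$-corrupted sample of size*
$$n\ge n_0=O\big((d+1)^k/(\beta\varepsilon^2)\big)$$
*from a $k$-certifiably $C$-subgaussian distribution, it outputs $\hat\mu,\hat\Sigma$ such that, with probability at least $1-\beta$,*
$$\|\hat\mu-\mu\|\le O(\sqrt{Ck})\,\varepsilon^{1-1/k}\,\|\Sigma\|^{1/2}.\tag{A}$$
*If $Ck\,\varepsilon^{1-2/k}\le 1/48$, then on the same event, for all $v\in\mathbb R^d$,*
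$$|\langle\hat\mu-\mu,v\rangle|\le O(\sqrt{Ck})\,\varepsilon^{1-1/k}\,(v^\top\Sigma v)^{1/2},\tag{B}$$
$$|v^\top(\hat\Sigma-\Sigma)v|\le O(Ck)\,\varepsilon^{1-2/k}\,v^\top\Sigma v.\tag{C}$$

Here (B) is the Mahalanobis bound and (C) is the multiplicative Löwner bound. All implied constants are absolute, and $\Sigma$ may be singular.

The statement in [KS] writes $n_0\le(C+d)^{O(k)}$ and suppresses the dependence on $\varepsilon$. Some dependence is unavoidable, and their sampling lemma (Lemma 5.5) has the same factor $\varepsilon^{-2}$. Their proof assumes $\varepsilon<0.01$.

### Earlier proofs

* **Kothari and Steurer** [KS] (see also [KSS]) compute a pseudo-distribution over indicator variables, replacement samples, and the coefficients of a sum-of-squares certificate. They derive a chain of four identifiability statements inside the sum-of-squares proof system, using a toolkit for extracting roots in that system.
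* **Steurer and Tiegel** [ST] add a degree-reduction technique to this framework. It improves the running time from $(nd)^{O(k)}$ to $d^{O(k)}n^{O(1)}$.
* **Zhu, Jiao and Steinhardt** [ZJS] give, for $k=4$, the simplest earlier argument I know. They note that the hypercontractivity ratio is not even quasi-convex in the sample weights, and they use a filter. Each round computes a pseudo-expectation and down-weights points. The analysis maintains an invariant across the rounds and then applies an identifiability bound.

Recent work, such as [DHPT] and [LC], relies on the original theorem.

### What is new

The constraint one wants to impose on weights $w_i$ is
$$\text{$k$-th moment}\ \le\ \text{const}\cdot(\text{second moment})^p .$$
It is nonconvex because the right side contains products $w_{i_1}\cdots w_{i_p}$. **We replace each product by $\min(w_{i_1},\dots,w_{i_p})$.** This changes nothing for $0/1$ weights, and it makes the constraint convex. It also expresses the constraint as an average over the level sets of $w$, so it can be analyzed one subset at a time.

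To my knowledge, the resulting program (P) and its analysis (Lemma 2) are new. The proof uses no pseudo-expectations, duality, iteration or matrix concentration. Its only non-elementary tool is that semidefinite programs can be solved in polynomial time. The running time is $(nd)^{O(k)}$, as in [KS]; I do not match the speed of [ST].

The other ingredients are standard, and everything needed about them is proved below. They are sample weights [DKK+16], truncation and resilience [DKK+17, SCV], the Lovász extension [Lov], and the linearization of products [McC].

## 2. Notation

For polynomials, write $f\preceq g$ if $g-f$ is a sum of squares. Sums of squares are closed under sums, products and, in bounded degree, expectations. In particular, $0\preceq f\preceq g$ implies $f^p\preceq g^p$. For quadratic forms, $\preceq$ is the pointwise order.

If $a,b$ are sums of squares and $i,j\ge0$, then
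$$(a^i-b^i)(a^j-b^j)\succeq0,\tag{1}$$
because this is $(a-b)^2$ times a polynomial in $a,b$ with nonnegative coefficients. Taking $i=1$ and $a,b$ independent and identically distributed gives $\mathbb Ea\cdot\mathbb Ea^j\preceq\mathbb Ea^{j+1}$. By induction we get Jensen's inequality:
$$(\mathbb Ea)^p\preceq\mathbb Ea^p,\qquad\text{and in particular}\qquad(a+b)^p\preceq2^{p-1}(a^p+b^p).\tag{2}$$

We now put the hypothesis in a convenient form. Its case $j=1$ forces $C\ge1$, unless $D$ is a point mass, which a majority vote recovers exactly. So assume $C\ge1$. The case $j=p$ gives
$$\mathbb E\langle x-\mu,v\rangle^k\preceq(Cp\,v^\top\Sigma v)^p.$$

(To remove the restriction to the sphere, suppose the difference $f$ equals $\sum_t(a_t+b_t)^2$ there, where $a_t$ collects the monomials of degree $\equiv p \pmod 2$ and $b_t$ the rest. Averaging over $\pm v$ removes the cross terms. Multiply monomials by powers of $\|v\|^2$ to make $a_t$ and $b_t$ homogeneous of degrees $p$ and $p-1$. Then $f=\sum_t(a_t^2+\|v\|^2b_t^2)$ on the sphere, hence everywhere.)

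To avoid centering, we use affine functions. For $u=(u_0,v)\in\mathbb R^{1+d}$, put
$$\ell(x)=u_0+\langle x,v\rangle,\qquad q=\mathbb E\,\ell(x)^2=\ell(\mu)^2+v^\top\Sigma v,\qquad K=2Ck.$$
From now on, all polynomials are in the variable $u$. Since $\ell(x)^2\preceq2\ell(\mu)^2+2\langle x-\mu,v\rangle^2$, inequality (2) gives $\ell(x)^k\preceq4^p\big(\ell(\mu)^k+\langle x-\mu,v\rangle^k\big)$. Therefore
$$\mathbb E\,\ell(x)^k\preceq(Kq)^p.\tag{3}$$

## 3. The convex program

Write $\ell_i=\ell(y_i)$. For $w\in[0,1]^n$, define
$$\bar w=\frac1n\sum_iw_i,\qquad q_w=\frac1n\sum_iw_i\ell_i^2,\qquad m_w=\frac1n\sum_iw_i\ell_i^k,$$
$$R_w=\frac1{n^p}\sum_{i_1,\dots,i_p}\min(w_{i_1},\dots,w_{i_p})\,\ell_{i_1}^2\cdots\ell_{i_p}^2 .$$
We identify a set $S\subseteq[n]$ with its indicator vector, so that $R_S=q_S^p$. For fixed $u$, the set function $S\mapsto q_S^p$ is supermodular and $R_w$ is its Lovász extension. This explains the definition, but no theory of submodular functions is needed.

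The algorithm solves
$$\boxed{\ \text{maximize }\bar w\quad\text{over }w\in[0,1]^n\quad\text{subject to}\quad m_w\preceq(4K)^pR_w\ }\tag{P}$$
and outputs the weighted mean and covariance
$$\hat\mu=\frac{\sum_iw_iy_i}{\sum_iw_i},\qquad\hat\Sigma=\frac{\sum_iw_i(y_i-\hat\mu)(y_i-\hat\mu)^\top}{\sum_iw_i}.\tag{4}$$

Program (P) is a semidefinite program of size $(nd)^{O(k)}$. To see this, replace each minimum by a variable $W_{i_1\dots i_p}\ge0$ that is at most each of $w_{i_1},\dots,w_{i_p}$. The feasible $w$ are unchanged, because raising such a variable to the minimum only adds a square to the right side. The constraint now says that a form whose coefficients are linear in $(w,W)$ has a positive semidefinite Gram matrix.

The next lemma is the core of the proof. It says that the second moment of *any* large subset controls the $k$-th moment of *every* feasible $w$.

**Lemma 2.** *Let $G\subseteq[n]$ omit at most $\eta n$ indices, where $(8K)^p\eta^{p-1}\le1$. Then every $w$ feasible for (P) satisfies $m_w\preceq(8Kq_G)^p$.*

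*Proof.* For any set $S$, Jensen's inequality (2) over the at most $\eta n$ indices of $S\setminus G$ gives $q_{S\setminus G}^p\preceq\eta^{p-1}m_S$. Hence
$$q_S^p\preceq(q_G+q_{S\setminus G})^p\preceq2^{p-1}\big(q_G^p+\eta^{p-1}m_S\big).$$
Take $S=\{i:w_i>t\}$ with $t$ uniform in $[0,1]$. Then $\mathbb E_t\,m_S=m_w$ and $\mathbb E_t\,q_S^p=R_w$. So
$$m_w\preceq(4K)^pR_w\preceq\tfrac12(8Kq_G)^p+\tfrac12m_w.\qquad\blacksquare$$

## 4. Sampling

This section is the routine passage from the sample to the distribution. We truncate because only $k$ moments of $D$ are assumed to exist.

**Lemma 3.** *Suppose (3) holds for some even $k$ and some $K\ge1$, and let $n\ge2(d+1)^k/(\beta\varepsilon^2)$. With probability at least $1-\beta$, there is a set $A\subseteq[n]$, depending only on the $x_i$ and omitting at most $2\varepsilon n$ indices, for which the following hold. Put $G=\{i\in A:y_i=x_i\}$, which omits at most $3\varepsilon n$ indices.*

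*(a) $\frac1n\sum_{i\in A}\ell(x_i)^k\preceq2(Kq)^p$. In particular, $m_G\preceq2(Kq)^p$.*

*(b) Fix $u$ and $s\ge0$ with $Kq\le s^2$. If $w\in[0,1]^n$ has $\bar w\ge1-4\varepsilon$, and $m_w\le2s^k$ at $u$, then*
$$\Big|\frac1n\sum_iw_i\ell_i^r-\mathbb E\,\ell(x)^r\Big|\le12\,\varepsilon^{1-r/k}s^r\qquad(1\le r\le k).$$

*Proof.* Let $z=(z_1,\dots,z_N)$, with $N\le d+1$, be an orthonormal basis of the affine functions in $L^2(D)$. On the support of $D$ we have $\ell(x)=\langle z(x),\tilde u\rangle$, where $\tilde u$ is linear in $u$ and $\|\tilde u\|^2=q$.

By (3), $\mathbb Ez_j^k\le K^p$, so $\mathbb E\|z\|^k\le(KN)^p$. The set $H=\{x:\|z(x)\|^k\le(KN)^p/\varepsilon\}$ therefore has probability at least $1-\varepsilon$. Put
$$A=\{i:x_i\in H\},\qquad T_r=\frac1n\sum_{i\in A}z(x_i)^{\otimes r}-\mathbb E\big[\mathbf 1_H\,z^{\otimes r}\big].$$
By independence, $\mathbb E\|T_r\|_F^2\le(KN)^r\varepsilon^{-2r/k}/n$. By Markov's inequality,
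$$\|T_r\|_F\le K^{r/2}\varepsilon^{1-r/k}\qquad\text{for all }0\le r\le k,\tag{5}$$
except with probability $\sum_{r=0}^kN^r/(n\varepsilon^2)\le\beta$. Assume (5). The case $r=0$ gives $|A|\ge(1-2\varepsilon)n$.

(a) The left side equals $\mathbb E[\mathbf 1_H\ell^k]+\langle T_k,\tilde u^{\otimes k}\rangle$. The first term is $\preceq(Kq)^p$ by (3). So is the second, because it is a quadratic form in $\tilde u^{\otimes p}$ whose matrix has norm at most $K^p$.

(b) We have the identity
$$\frac1n\sum_iw_i\ell_i^r-\mathbb E\,\ell^r=\langle T_r,\tilde u^{\otimes r}\rangle+\int\ell^r\,d\nu_1-\int\ell^r\,d\nu_2-\int\ell^r\,d\nu_3,\tag{6}$$
where the three nonnegative measures are as follows.

* $\nu_1$ puts mass $w_i/n$ at $y_i$ for each $i\notin G$. Its total mass is at most $3\varepsilon$, and $\int\ell^kd\nu_1\preceq m_w$.
* $\nu_2$ puts mass $(1-w_i\mathbf 1_G(i))/n$ at $x_i$ for each $i\in A$. Its total mass is at most $7\varepsilon$, and $\int\ell^kd\nu_2\preceq2(Kq)^p$ by (a).
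* $\nu_3$ is $D$ restricted to the complement of $H$. Its total mass is at most $\varepsilon$, and $\int\ell^kd\nu_3\preceq(Kq)^p$.

By Hölder's inequality, a measure $\nu$ of mass at most $c\varepsilon$ with $\int\ell^kd\nu\le cs^k$ satisfies $\int|\ell|^rd\nu\le c\,\varepsilon^{1-r/k}s^r$. Apply this with $c=3,7,1$. By (5), the remaining term of (6) is at most $\varepsilon^{1-r/k}s^r$ in absolute value. $\blacksquare$

## 5. Proof of Theorem 1

Put $\delta=K\varepsilon^{1-2/k}$. Then $\varepsilon\le\delta$ and $\sqrt K\,\varepsilon^{1-1/k}=\sqrt{\varepsilon\delta}$. The extra hypothesis for (B) and (C) says exactly that $\delta\le1/24$.

### The main case: $\delta\le1/24$

Take $G$ from Lemma 3. Part (b), with $w=\mathbf 1_G$, $s^2=Kq$ and $r=2$, gives $|q_G-q|\le12\delta q\le q/2$ for all $u$. By part (a),
$$m_G\preceq2(2Kq_G)^p\preceq(4K)^pR_G,$$
so $G$ is feasible for (P).

Let $w$ be optimal for (P), so that $\bar w\ge1-3\varepsilon$. Lemma 2 applies with $\eta=3\varepsilon$, because $(8K)^p(3\varepsilon)^{p-1}\le(24\delta)^p\le1$. Thus, with room to spare,
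$$\bar w\ge1-4\varepsilon,\qquad m_w\preceq(16Kq)^p.\tag{7}$$

Fix $v$ and take $\ell(x)=\langle x-\mu,v\rangle$, so that $q=v^\top\Sigma v$. Lemma 3(b), with $s^2=16Kq$ and $r=1,2$, gives
$$\bar w\,|\langle\hat\mu-\mu,v\rangle|\le48\sqrt{\varepsilon\delta q},\qquad|q_w-q|\le192\,\delta q.$$
The first inequality gives (B), which implies (A). The two together give (C), since
$$v^\top\hat\Sigma v=q_w/\bar w-\langle\hat\mu-\mu,v\rangle^2\qquad\text{and}\qquad1-\bar w\le4\delta\le1/6.$$

### The remaining case: $\delta>1/24$

Now only (A) is claimed, and it suffices to achieve error $O(\sqrt\varepsilon)\,\|\Sigma\|^{1/2}$. This is the known guarantee under bounded covariance [DKK+17, SCV]. For completeness, here is a direct proof by the same linearization. A matrix of weights also appears in [SCV], and arguing through the overlap with the clean points is in the spirit of [CSS].

Inequality (3) holds trivially with $k=2$ and $K=1$. Apply Lemma 3 with these values.

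* If $\varepsilon\le1/12$, take its set $G$ and put $\eta=3\varepsilon$.
* Otherwise, take its set $A$ with $1/400$ in place of $\varepsilon$, and put $G=\{i\in A:y_i=x_i\}$ and $\eta=0.495$.

In both cases $G$ omits at most $\eta n$ indices. By part (a), $q_G\le2\|\Sigma\|$ whenever $\ell(x)=\langle x-\mu,v\rangle$ with $\|v\|=1$.

Solve the semidefinite program
$$\begin{gathered}\text{minimize }\ \Big\|\frac1{n^2}\sum_{i,j}W_{ij}(y_i-y_j)(y_i-y_j)^\top\Big\|\\ \text{subject to }\ 0\le W_{ij}\le w_i\le1,\qquad\bar w\ge1-\eta,\qquad\frac1n\sum_jW_{ij}\ge(1-\eta)w_i,\end{gathered}\tag{Q}$$
and output (4). The choice $w=\mathbf 1_G$, $W=\mathbf 1_{G\times G}$ is feasible. Its value is at most $4\|\Sigma\|$, because $n^{-2}\sum_{i,j\in G}(\ell_i-\ell_j)^2\le2q_G$.

Every feasible point has $\frac1n\sum_{j\in G}W_{ij}\ge(1-2\eta)w_i$. Using $\ell_i^2\le2(\ell_i-\ell_j)^2+2\ell_j^2$, an optimal point therefore satisfies
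$$(1-2\eta)\,q_w\le\frac1{n^2}\sum_i\sum_{j\in G}W_{ij}\ell_i^2\le8\|\Sigma\|+2q_G\le12\|\Sigma\|.$$
So $q_w=O(\|\Sigma\|)$.

If $\varepsilon\le1/12$, Lemma 3(b) with $k=2$, $r=1$ and $s^2=O(\|\Sigma\|)$ gives $|\langle\hat\mu-\mu,v\rangle|=O(\sqrt\varepsilon)\|\Sigma\|^{1/2}$. If $\varepsilon>1/12$, the same bound follows from $\langle\hat\mu-\mu,v\rangle^2\le q_w/\bar w$. This proves Theorem 1. $\blacksquare$

## 6. Higher moments

The weights from (P) also estimate the higher moments. Let $M_r=\mathbb E\,x^{\otimes r}$ and $\hat M_r=\frac1n\sum_iw_iy_i^{\otimes r}$. Set $u_0=0$, so that $q=\langle M_2,v^{\otimes2}\rangle$, and put
$$\Delta_r=\langle\hat M_r-M_r,v^{\otimes r}\rangle,\qquad\delta_r=26\,(32Ck)^{r/2}\varepsilon^{1-r/k}.$$

**Theorem 4.** *Suppose $C\ge1$ and $Ck\,\varepsilon^{1-2/k}\le1/48$. On the event of Theorem 1, $\Delta_r^2\le\delta_r^2q^r$ for all $v$ and all $1\le r\le k$. For $r\le k/2$ there is also the degree-$k$ certificate*
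$$q^{p-r}\Delta_r^2\preceq\delta_r^2\,q^p.$$

*Proof.* The first claim follows from (7) and Lemma 3(b).

For the second, let $\Lambda=16K\varepsilon^{-1/p}q$. Each measure $\nu$ in (6) has mass at most $7\varepsilon$ and satisfies $\int\ell^kd\nu\preceq\varepsilon\Lambda^p$. Inequality (1), with $a=\Lambda$, $b=\ell^2$ and exponents $r$ and $p-r$, gives $\Lambda^{p-r}\ell^{2r}\preceq\Lambda^p+\ell^k$. The Cauchy–Schwarz inequality holds for $\preceq$ by Lagrange's identity. Hence
$$\Lambda^{p-r}\Big(\int\ell^rd\nu\Big)^2\preceq7\varepsilon\int(\Lambda^p+\ell^k)\,d\nu\preceq56\,\varepsilon^2\Lambda^p.$$
By (5), also $\langle T_r,\tilde u^{\otimes r}\rangle^2\preceq\|T_r\|_F^2\,q^r\preceq\varepsilon^2\Lambda^r$. Squaring the four-term sum (6) gives
$$\Lambda^{p-r}\Delta_r^2\preceq4(1+3\cdot56)\,\varepsilon^2\Lambda^p=(26\varepsilon)^2\Lambda^p,$$
which is the claim. $\blacksquare$

This is the counterpart of [KS, Theorem 1.3], with two differences in the statement.

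* That theorem prints $\delta_r$ where we have $\delta_r^2$. Our scaling agrees with [KS, Lemma 2.5] and with [ST], and it implies the printed inequality whenever $\delta_r\le1$.
* Our certificate is a degree-$k$ proof of $\Delta_r^2\le\delta_r^2$ on $\{q=1\}$, the unit sphere in isotropic coordinates. For $r<k/2$, I do not claim a certificate without this normalization.

## Appendix: finite precision

Semidefinite programs are solved only approximately. We check that this requires no assumption on the conditioning of $\Sigma$. Let the input be rational, and let "poly" mean polynomial in its bit length and in $(nd)^k$. Given a nonempty feasible region of radius $2^{\mathrm{poly}}$, the ellipsoid method satisfies the constraints and attains the optimum up to any prescribed error $2^{-\mathrm{poly}}$, in polynomial time [GLS].

**Program (P).** Its Gram matrices in the monomial basis are bounded by $2^{\mathrm{poly}}$, as one sees by integrating the represented form against a Gaussian. So for any prescribed $\gamma=2^{-\mathrm{poly}}$, we obtain $w\in[0,1]^n$ with
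$$\bar w\ge1-3\varepsilon-\gamma,\qquad m_w\preceq(4K)^pR_w+\gamma\|u\|^k.$$
The proof of Lemma 2 then gives
$$m_w\preceq(8Kq_G)^p+2\gamma\|u\|^k.\tag{8}$$
Set all weights below $\varepsilon/2$ to zero. This preserves (8), and it leaves $\bar w\ge1-4\varepsilon$ if $\gamma\le\varepsilon/2$.

Let $\Pi$ be the orthogonal projection onto $V=\operatorname{span}\{(1,y_i):i\in G\}$. By Cramer's rule, there is a $\rho=2^{-\mathrm{poly}}$, independent of $G$, that bounds from below both the nonzero eigenvalues of $q_G$ and the nonzero distances from the points $(1,y_i)$ to $V$.

Take $\gamma<\varepsilon\rho^k/(4n)$. Evaluating (8) at unit vectors orthogonal to $V$ shows that every point of positive weight lies in $V$. Substituting $\Pi u$ for $u$ therefore changes neither $m_w$ nor $q_G$. Since $\|\Pi u\|^2\preceq q_G/\rho$, taking also $\gamma\le\rho^p$ gives
$$m_w\preceq(10Kq_G)^p\preceq(16Kq)^p.$$
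So (7) holds, and nothing else about $w$ was used.

**Program (Q).** This minimizes a convex function over a full-dimensional rational polytope, so we can find an exactly feasible point whose value is within $\gamma$ of the optimum. If at least $(1-\eta)n$ of the $y_i$ coincide, their indicator gives an exact optimum, of value $0$, and we use it. Otherwise $G$ contains two distinct points, which forces $\|\Sigma\|\ge2^{-\mathrm{poly}}$. Choosing $\gamma$ below this bound changes only the constants.
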